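\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\title{Mass Bounds for Kaon, Nucleon and $\Delta^*$ Resonances with Hidden Charm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive analytic lower bounds on the masses of $KD\bar D^*$ and $ND\bar D^*$ molecules. They hold for the full nonrelativistic three-body problem with pairwise potentials, including recoil and cluster breakup. An isospin identity shows that kaon forces with the Weinberg-Tomozawa structure, whatever their shape, cannot by themselves bind $KD\bar D^*$ below the $D_{s0}^*(2317)\bar D^*$ threshold at 4326.4 MeV. With the $D\bar D^*$ attraction fixed by $X(3872)$ and a cut-off of 700 MeV, no state lies below 4317.4 MeV. The bound becomes 4322.9 MeV if we use lattice $K\bar D$ scattering lengths and assume that there is no isovector $D\bar D^*$ bound state. The predicted $K^*(4307)$ thus cannot be generated by these forces, although we prove that a shallow state exists for suitable potentials. With the same cut-off, $N^*$ states lie above 4447 MeV for vector-exchange couplings and above 4412 MeV for $SU(8)$ couplings, and $\Delta^*$ states lie above 4572 MeV.
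\end{abstract}

\section{Introduction}
Many of the hadrons discovered in the charm sector lie close to two-hadron thresholds and are good candidates for molecular states (see, e.g., Ref.~\cite{review}). It is natural to ask whether the forces that produce $X(3872)$, $D_{s0}^*(2317)$, $D_{s1}(2460)$ and $\Lambda_c(2595)$ also bind three hadrons.

Malabarba et al.~\cite{source,ren,malabarba} studied this question for $KD\bar D^*/K\bar DD^*$ and $ND\bar D^*/N\bar DD^*$ within the fixed center approximation (FCA) to the Faddeev equations. They predicted a $K^*$ at $4307\pm2$ MeV, several $N^*$ states starting at $4404-4410$ MeV, and $\Delta^*$ states at 4359 and 4512 MeV. The $K^*$ has also been obtained at about $4318\pm6$ MeV in the Born-Oppenheimer approximation~\cite{ma}, at $4294^{+7}_{-3}$ MeV with a Gaussian expansion~\cite{wu} and, most recently, at 4315 MeV with a unitarized FCA~\cite{song}. Measured from the lowest breakup threshold, $D_{s0}^*(2317)\bar D^*$, these binding energies range from 8 to 32 MeV. Neither the FCA nor the Born-Oppenheimer results come with a bound on the error of the approximation, and a variational calculation limits the mass only from above.

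In this work we limit the masses from below, without approximating the three-body dynamics. We split the Hamiltonian into two-body pieces, as in the Hall-Post inequalities and their extension to unequal masses~\cite{hallpost,bmrw}. The new ingredient is an isospin inequality that moves all the attraction between the light hadron and $\bar D^{(*)}$ into the channel where the light hadron does not bind to $D^{(*)}$. The two attractions then cannot add up, and the $K^*$ is confined to a window of a few MeV. We know of no earlier bound of this kind for these systems.

\section{Formalism}
Let particle 1 be $D$ or $D^*$, particle 2 be $\bar D$ or $\bar D^*$, and particle 3 be $K$ or $N$. The bound states of the Faddeev equations are the eigenstates of
\begin{equation}
H=m_1+m_2+m_3+H_0+V_{31}+V_{32}+V_{12},\label{H}
\end{equation}
where $H_0$ is the nonrelativistic kinetic energy in the center-of-mass frame. The potentials are Hermitian, energy independent, short ranged and isospin symmetric. Each acts on the relative motion of one pair and leaves the momentum of the third particle unchanged. We call $M_0$ the bottom of the spectrum of $H$, and $P^I_{ij}$ the projector on isospin $I$ of the pair $(ij)$. An operator inequality $A\ge A'$ means that $\langle\psi|A-A'|\psi\rangle\ge0$ for all $\psi$.

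For the heavy pair we assume
\begin{equation}
V_{12}\ge-w\,(g_0P^0_{12}+g_1P^1_{12}),\qquad g_0\ge g_1\ge0.\label{V12}
\end{equation}
Here $w$ is either a local function $w(r_{12})\ge0$ or the separable potential
\begin{equation}
\langle\mathbf p|w|\mathbf p'\rangle=\frac{\pi^2}{\mu\Lambda}\,\Theta(\Lambda-|\mathbf p|)\,\Theta(\Lambda-|\mathbf p'|),\label{sep}
\end{equation}
with $\mu$ the reduced mass of the pair and the measure $d^3p/(2\pi)^3$. The normalization is such that $-gw$ starts to bind at $g=1$. Equation~(\ref{V12}) covers any $V_{12}$ equal to $w$ times a constant matrix in spin and channel space, including $D\bar D^*\leftrightarrow D^*\bar D$ transitions, provided that its most attractive eigenchannel is isoscalar.

We first treat the recoil. The kinetic energy is
\begin{equation}
H_0=\frac{\mathbf k_{31}^2}{2\mu_{31}}+\frac{\mathbf p_2^2}{2\nu_2},\qquad
\nu_2=\frac{m_2(m_1+m_3)}{m_1+m_2+m_3},\qquad
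-\mathbf p_2=\mathbf k_{12}+\frac{m_2}{m_1+m_2}\,\mathbf p_3,\label{jacobi}
\end{equation}
where $\mathbf k_{ij}$ and $\mu_{ij}$ are the relative momentum and reduced mass of $(ij)$. The same holds with $1\leftrightarrow2$. Let $\nu=\max(\nu_1,\nu_2)$, and let $b(g)$ be the binding energy of the two-body operator $\mathbf p^2/2\nu-gw$, with $b=0$ if it does not bind.

Since $\mathbf p_3$ commutes with $w$, we may fix it. Then $\mathbf p_2^2/2\nu-gw$ becomes $(\mathbf k_{12}+\mathbf q)^2/2\nu-gw$ with a constant $\mathbf q$. For local $w$, a phase $e^{-i\mathbf q\cdot\mathbf r_{12}}$ removes $\mathbf q$. For separable $w$, the operator is $\ge-E$, with $E>0$, exactly when
\[
\frac{g\pi^2}{\mu\Lambda}\int_{|\mathbf k|<\Lambda}\frac{d^3k}{(2\pi)^3}\,\frac{1}{(\mathbf k+\mathbf q)^2/2\nu+E}\le1 .
\]
The integral of a radially decreasing function over a ball is largest when the two are concentric, so $\mathbf q=0$ is the worst case. In both cases $\mathbf p_2^2/2\nu_2-gw\ge-b(g)$. Hence, for any potential $U$ acting in one of the pairs $(31)$ or $(32)$,
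\begin{equation}
H_0+U_{3i}-gw\ \ge\ e[U]-b(g),\qquad i=1,2,\label{recoil}
\end{equation}
where $e[U]$ is the bottom of the spectrum of $\mathbf k_{3i}^2/2\mu_{3i}+U$.

Next we need two isospin inequalities. Put $\Pi=P^0_{31}$ and $Q=1-\Pi$. Each member of a singlet is unpolarized. Thus any isospin invariant matrix $A$ of the pair $(32)$ satisfies $\Pi A\Pi=\langle A\rangle\Pi$, where $\langle A\rangle=\frac14A^{I=0}+\frac34A^{I=1}$ is its normalized trace. If $\gamma>0$ and $A+\gamma>0$, the statement $A+\gamma\ge\gamma\Pi$ is equivalent to $\gamma\|\Pi(A+\gamma)^{-1/2}\|^2\le1$. This squared norm equals $\langle(A+\gamma)^{-1}\rangle$, so that
\begin{equation}
A\ge-\gamma Q\qquad\text{if}\qquad\gamma\,\langle(A+\gamma)^{-1}\rangle\le1 .\label{iso1}
\end{equation}
In the same way $P^0_{12}\Pi P^0_{12}=\frac14P^0_{12}$ and $P^0_{12}QP^0_{12}=\frac34P^0_{12}$, which give $\|P^0_{12}\psi\|\le\frac12\|\Pi\psi\|+\frac{\sqrt3}{2}\|Q\psi\|$. By the Cauchy-Schwarz inequality,
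\begin{equation}
P^0_{12}\le\frac{\Pi}{4\theta}+\frac{3\,Q}{4(1-\theta)},\qquad0<\theta<1 .\label{iso2}
\end{equation}
Consequently $V_{12}\ge-w(g_a\Pi+g_bQ)$, with
\begin{equation}
g_a=g_1+\frac{g_0-g_1}{4\theta},\qquad g_b=g_1+\frac{3(g_0-g_1)}{4(1-\theta)} .\label{gab}
\end{equation}
The choice $\theta=1/4$ gives $g_a=g_b=g_0$.

Consider now the coupled $KD\bar D^*$ and $KD^*\bar D$ channels, with physical masses. The s-wave kaon forces do not turn $D$ into $D^*$, and we take
\begin{equation}
V_{31}=V^0\,\Pi+V^1Q,\quad V^1\ge0,\qquad
V_{32}=u\,(-c_0P^0_{32}+c_1P^1_{32}),\quad3c_1>c_0>0 .\label{VK}
\end{equation}
The potentials $V^0$ and $u\ge0$ are arbitrary, local or not, and may differ between the two channels. The Weinberg-Tomozawa (WT) interaction in Table~\ref{coef} is the case $V^1=0$, $c_0=c_1=1$.

\begin{table}[h!]
\centering
\begin{tabular}{c|cc||cc||cccc}
 &\multicolumn{2}{c||}{$K$, WT}&\multicolumn{2}{c||}{$N$, vector exchange}&\multicolumn{4}{c}{$N$, $SU(8)$: $(I,s)$}\\
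 &$I=0$&$I=1$&$I=0$&$I=1$&$(0,0)$&$(0,1)$&$(1,0)$&$(1,1)$\\\hline
$V_{31}$&$-2$&$0$&$-3$&$-1$&$-12$&$0$&$0$&$-4/3$\\
$V_{32}$&$-1$&$1$&$0$&$2$&$6$&$-2$&$-2$&$10/3$
\end{tabular}
\caption{Pair potentials in units of an operator $v\ge0$ of arbitrary shape, for the kaon~\cite{liu} and for the nucleon in the vector-exchange~\cite{su4} and $SU(8)$~\cite{su8} schemes. The label $s$ is the total spin of the nucleon and the light constituent of the meson.}
\label{coef}
\end{table}

For $A=-c_0P^0_{32}+c_1P^1_{32}$, the condition in Eq.~(\ref{iso1}) reads $c_0/(\gamma-c_0)\le3c_1/(\gamma+c_1)$. Therefore
\begin{equation}
V_{32}\ge-\gamma\,u\,Q,\qquad\frac1\gamma=\frac{3}{4c_0}-\frac{1}{4c_1}.\label{gamma}
\end{equation}
In the WT case $\gamma=2$. For total isospin $1/2$, Eq.~(\ref{gamma}) then expresses the identity
\begin{equation}
P^1_{32}-P^0_{32}=-2P^1_{31}+2P^0_{12},\label{identity}
\end{equation}
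whose last term is nonnegative. Collecting Eqs.~(\ref{gab})--(\ref{gamma}),
\[
H\ge m_K+m_D+m_{D^*}+\Pi\,(H_0+V^0_{31}-g_aw)+Q\,(H_0-\gamma u_{32}-g_bw).
\]
The right-hand side is block diagonal, and Eq.~(\ref{recoil}) applies to each block. We obtain, for every $\theta$,
\begin{equation}
\boxed{\,M_0\ge m_K+m_D+m_{D^*}-\max\{B+b(g_a),\ B'+b(g_b)\}\,}\label{mainK}
\end{equation}
where $B=-e[V^0]$ and $B'=-e[-\gamma u]$, each taken in the channel where it is larger. The bound holds for all total isospins, angular momenta and parities.

An upper bound follows from a trial state. Take local potentials and $V_{12}=-g_0w$, so that the isoscalar and isovector clusters have the same binding energy $B_X$. Let $\phi$ and $\chi$ be the normalized $KD$ and $D\bar D^*$ ground states, with $\phi$ bound by $B$, and use $\phi(\mathbf r_{31})\chi(\mathbf r_{21})$ with the pair $(31)$ in isospin 0. In these coordinates $H_0$ is the sum of the two pair kinetic energies and of $-\nabla_{31}\cdot\nabla_{21}/m_1$, whose expectation value vanishes. Bounding $\chi^2$ by its maximum in $\langle V_{32}\rangle$ gives
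\begin{equation}
M_0\le m_K+m_D+m_{D^*}-B-B_X+\frac{3c_1-c_0}{4}\,\max\chi^2\int d^3r\,u(r).\label{upper}
\end{equation}

The nucleon can turn $D$ into $D^*$. We therefore include all four pairs $D^{(*)}\bar D^{(*)}$ and use $V_{12}\ge-g_0w$. As usual with heavy-quark spin symmetry, both mesons have the mass $(m_D+m_{D^*})/2$ in $H_0$, while the splitting $\delta=m_{D^*}-m_D$ is kept in the rest energies. The lowest level of the $ND^{(*)}$ pair is identified with $\Lambda_c(2595)$, of mass $M_\Lambda$.

With vector exchange $V_{32}\ge0$. Using $m_2\ge m_D$ and Eq.~(\ref{recoil}) with $U=m_N+m_1+V_{31}$, we find
\begin{equation}
M_0\ge M_\Lambda+m_D-b(g_0).\label{mainN}
\end{equation}
This holds for any $V_{31}$, with or without $ND\leftrightarrow ND^*$ transitions.

In the $SU(8)$ scheme $V_{32}$ is partly attractive. Let $\Pi$ now project on $(I,s)=(0,0)$ of the pair $(31)$, and let $Q=1-\Pi$. The proof of Eq.~(\ref{iso1}) is unchanged, with the trace taken over 16 spin-isospin states. For $\gamma=5$,
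\[
\gamma\,\langle(A+\gamma)^{-1}\rangle=\frac{5}{16}\left(\frac1{11}+\frac63+\frac{27}{25}\right)<1,
\]
so $V_{32}\ge-5v_{32}Q$. Further, $m_1=m_{D^*}-\delta P_D$, where $P_D$ projects on the spin singlet of the charm quark and the light antiquark. Applied to spins with $\theta=1/2$, Eq.~(\ref{iso2}) gives $P_D\le\frac32-P^{s=0}_{31}\le\frac12\Pi+\frac32Q$. Thus
\begin{align*}
H\ge m_N+m_D+m_{D^*}&+\Pi\left(H_0-12v_{31}-g_0w-\tfrac12\delta\right)\\
&+Q\left(H_0-\tfrac43v_{31}-5v_{32}-g_0w-\tfrac32\delta\right).
\end{align*}
In the second block we put $H_w=H_0-g_0w$ and write
\begin{equation}
H_w-\tfrac43v_{31}-5v_{32}=\tfrac19(H_w-12v_{31})+\tfrac5{12}(H_w-12v_{32})+\tfrac{17}{36}H_w .\label{convex}
\end{equation}
Applying Eq.~(\ref{recoil}) to each term, with $B_*=-e[-12v]$,
\begin{equation}
M_0\ge m_N+m_D+m_{D^*}-b(g_0)-\max\left\{B_*+\tfrac12\delta,\ \tfrac{19}{36}B_*+\tfrac32\delta\right\}.\label{mainSU8}
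\end{equation}
A two-body trial state with $(I,s)=(0,0)$ has $\langle P_D\rangle=1/4$, which shows that $B_*\le m_N+m_{D^*}-\delta/4-M_\Lambda$.

For total isospin $3/2$ every pair has $I=1$. Then $V_{31}+V_{32}$ is at least $-v_{31}$ for vector exchange, and at least $-\frac43v_{31}-2v_{32}$ for $SU(8)$. We split as in Eq.~(\ref{convex}), with weight $\frac13$ in the first case and weights $\frac19$ and $\frac16$ in the second. For the couplings of Table~\ref{coef}, both schemes obey
\begin{equation}
M_0^{I=3/2}\ge m_N+2m_D-b(g_0)-\max\left\{\tfrac13(m_N+m_D-M_\Lambda),\ \tfrac5{18}B_*\right\}.\label{mainD}
\end{equation}

It remains to determine $b(g)$. For the potential in Eq.~(\ref{sep}), the bound state condition gives
\begin{equation}
b(g)=\frac{\kappa^2}{2\nu},\qquad h(\kappa/\Lambda)=1-\frac{\mu}{\nu g},\qquad h(x)=x\arctan\frac1x,\label{bsep}
\end{equation}
and $b=0$ for $g\le\mu/\nu$. The coupling $g_X$ that binds the physical pair by $B_X$ follows from $1/g_X=1-h(\sqrt{2\mu B_X}/\Lambda)$.

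For a local, nonincreasing $w(r)$ we only need a limit on the depth, $g_Xw\le W$, because the square well is the worst case. To prove this, let $y>0$ be the ground state of $y''=(\kappa^2-2\mu\eta g_Xw)y$, with $y(0)=0$, $\max y=1$ and $\eta\ge1$. Put $k^2=2\mu\eta W-\kappa^2$. Since $y''$ changes sign once, $y$ rises to a single maximum and then falls.

From $y''\ge-k^2y$, the quantity $y'^2+k^2y^2$ is largest at that maximum, so $|y'|\le k\sqrt{1-y^2}$. From $y''\le\kappa^2y$, the quantity $y'^2-\kappa^2y^2$ increases to zero along the falling branch, so there we also have $|y'|\le\kappa y$. The square well with the same $k$ and $\kappa$ attains the largest allowed $|y'|$ at every height on both branches. It therefore maximizes $\int y'^2dr=\int|y'|\,|dy|$ and minimizes $\int y^2dr=\int y^2|dy|/|y'|$. Hence $\langle\mathbf p^2\rangle$ is at most its square-well value $S(\kappa,\eta)$, a smooth function.

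The Feynman-Hellmann theorem now gives $\eta\,d\kappa^2/d\eta=\kappa^2+\langle\mathbf p^2\rangle\le\kappa^2+S(\kappa,\eta)$, with equality for a square well of fixed radius. Starting from the same $\kappa$ at $\eta=1$ and integrating this differential inequality to $\eta=\nu/\mu$, we get
\begin{equation}
b(g_X)\le W\sin^2\varphi,\qquad
\frac{\pi/2+\varphi}{\cos\varphi}=\sqrt{\frac\nu\mu}\ \frac{\pi/2+\varphi_0}{\cos\varphi_0},\qquad
\sin^2\varphi_0=\frac{B_X}{W}.\label{bloc}
\end{equation}

\section{Results}
We use the isospin averaged masses $m_K=495.6$, $m_N=938.9$, $m_D=1867.2$ and $m_{D^*}=2008.6$ MeV. For $D_{s0}^*$, $D_{s1}$, $\Lambda_c(2595)$ and $X(3872)$ we take 2317.8, 2459.5, 2592.3 and 3871.6 MeV. Then $B=45.0$ MeV, $B_X=4.2$ MeV and $B_*\le319.85$ MeV. We assume that no channel of the heavy pair is more attractive than that of $X(3872)$, i.e., $g_0=g_X$.

For the kaon, $\mu=967.7$ MeV and $\nu=1085.7$ MeV. The continuum starts at the $D_{s0}^*\bar D^*$ threshold, 4326.4 MeV, which is an upper bound on $M_0$. With WT couplings, $-\gamma u$ is the potential that generates $D_{s0}^*$ or $D_{s1}$, so $B'=B$. Equation~(\ref{mainK}) with $\theta=1/4$ becomes
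\begin{equation}
4326.4\ \text{MeV}-b(g_0)\ \le\ M_0\ \le\ 4326.4\ \text{MeV},\label{window}
\end{equation}
whatever the shape and range of the kaon potentials. If the heavy mesons did not interact, there would be no bound state. The same is true for any $g_0\le\mu/\nu\simeq0.89$.

The values for $g_0=g_X$ are listed as case A in Table~\ref{resK}. They allow an isovector cluster as strongly bound as $X(3872)$, which is the situation assumed in Ref.~\cite{ren}. At $\Lambda=700$ MeV, the cut-off of Refs.~\cite{source,ren}, the mass 4307 MeV is 10 MeV below the bound. At $\Lambda=288$ MeV, the cut-off of Ref.~\cite{song}, the peak at 4315 MeV is almost 6 MeV below it. The result of Ref.~\cite{wu} is lower still, but the $K\bar D$ potential specified there is the attractive isoscalar one. No isovector repulsion is quoted, and Eq.~(\ref{identity}) relies on that repulsion.

\begin{table}[h!]
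\centering
\begin{tabular}{c|c|ccc|c}
Case& &$\Lambda=288$&$\Lambda=700$&$\Lambda=1000$&Local, $W=250$\\\hline
 &$g_X$&1.658&1.228&1.154&--\\\hline
A&$b(g_X)$&5.7&9.0&12.0&10.6\\
 &$M_0\ge$&4320.7&4317.4&4314.4&4315.8\\\hline
B&$b(g_a)$&1.7&3.5&5.4&--\\
 &$b(g_b)$&15.7&24.3&30.3&--\\
 &$M_0\ge$&4324.7&4322.9&4321.0&--
\end{tabular}
\caption{Bounds for $KD\bar D^*/K\bar DD^*$. Case A: WT couplings and $g_1\le g_X$. Case B: lattice $K\bar D$ input and $g_1\le1$. Energies are in MeV. The values of $b$ follow from Eqs.~(\ref{bsep}) and (\ref{bloc}) and are rounded upwards.}
\label{resK}
\end{table}

The WT ratios can be replaced by lattice input. The chirally extrapolated $K\bar D$ scattering lengths are $a_0=0.84(15)$ fm and $a_1=-0.20(1)$ fm, with repulsion counted as negative~\cite{liu}. We use them also for $K\bar D^*$, and take $u$ of the form (\ref{sep}) with a cut-off $\Lambda_K=700$ MeV. A potential $cu$ has $1/a=-(2\Lambda_K/\pi)(1+1/c)$. By Eq.~(\ref{gamma}), the scattering length $a'$ and the binding energy $B'$ of $-\gamma u$ then satisfy
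\begin{equation}
\frac1{a'}=\frac{3}{4a_0}+\frac{1}{4a_1}=-\frac{2\Lambda_K}{\pi}\,h\!\left(\frac{\sqrt{2\mu_{32}B'}}{\Lambda_K}\right).
\end{equation}
The central values give $B'\simeq7$ MeV. Moving both lengths by their errors in the unfavorable direction gives $B'<19.7$ MeV, which is the value we use.

Since $B'<B$, we can profit from a weaker isovector $D\bar D^*$ force. The measured mass of $Z_c(3900)$ is above threshold, and the isovector partner of $X(3872)$ is found to be a virtual state~\cite{wc1}. It is thus reasonable to assume $g_1\le1$. Equation~(\ref{mainK}) with $g_1=1$ and $\theta=2/3$ gives case B in Table~\ref{resK}. For $\Lambda=700$ MeV the binding energy is at most 3.5 MeV, less than half of the smallest central value in Refs.~\cite{ren,ma,wu,song}.

Whether a state exists in this window depends on the potentials, and both outcomes occur. Take first the lattice input, $\Lambda=700$ MeV and $g_1=1/2$. With $\theta=7/15$ we have $g_a=0.890<\mu/\nu=0.891$, so $b(g_a)=0$. Also $g_b=1.524$ and $B'+b(g_b)<19.7+25.0\ \text{MeV}<B$. Hence there is no bound state for any $g_1\le1/2$.

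Take instead $V_{12}=-g_Xw$ and WT couplings, with square wells of radius 0.5 fm for the kaon forces and 2 fm for $w$. The mass of $D_{s1}$ fixes the depth of $2u$ at 698 MeV, so $\int d^3r\,u=183$ MeV\,fm$^3$. The value of $B_X$ fixes $\max\chi^2=0.038$ fm$^{-3}$. Equations~(\ref{upper}), (\ref{bloc}) and (\ref{window}) give
\[
4321.0\ \text{MeV}\le M_0\le4325.7\ \text{MeV}.
\]
This is below the lowest breakup threshold, so by the Hunziker-van Winter-Zhislin theorem~\cite{rs} there is a bound state. It has the quantum numbers of the trial function, $I(J^P)=1/2(1^-)$.

For the nucleon, $\mu=969.0$ MeV and $\nu=1157.9$ MeV, and the results are summarized in Table~\ref{resN}. Reference~\cite{malabarba} finds the lightest $N^*$ at 4410 MeV with $SU(4)$ input and at 4404 MeV with $SU(8)$ input. At $\Lambda=700$ MeV these values are 37 and 8 MeV below the respective bounds. The heavier $N^*$ states of Ref.~\cite{source} lie above the $\Lambda_c(2595)\bar D$ threshold, 4459.5 MeV, and our inequalities do not constrain them. In the case of $I=3/2$, both predicted masses, 4359 and 4512 MeV, are at least 55 MeV below every entry of the last row.

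\begin{table}[h!]
\centering
\begin{tabular}{l|ccc|c}
 &$\Lambda=288$&$\Lambda=700$&$\Lambda=1000$&Local, $W=250$\\\hline
$b(g_X)$&6.5&12.1&17.4&15.0\\\hline
$N^*$, vector exchange, Eq.~(\ref{mainN})&4453&4447&4442&4444\\
$N^*$, $SU(8)$, Eq.~(\ref{mainSU8})&4417&4412&4406&4409\\
$\Delta^*$, both schemes, Eq.~(\ref{mainD})&4577&4572&4567&4569
\end{tabular}
\caption{Values of $b(g_X)$ and lower bounds on the masses of $ND^{(*)}\bar D^{(*)}$ states, in MeV.}
\label{resN}
\end{table}

It is instructive to see how the FCA can produce peaks below these bounds. Its equations are $T=T_{31}+T_{32}$ and $T_{3i}=t_{3i}+t_{3i}G_3T_{3j}$, $j\ne i$, with $G_3$ the propagator of particle 3 in the cluster. Consider the symmetric limit in which $G_3$ is the same for both clusters and $t=Cv/(1-CvG)$. Here $C$ is the WT coefficient of Table~\ref{coef}, and the kernel $v$ and the two-body loop $G$ are common to both pairs. Then $t_{31}=t^0\Pi$, and
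\begin{align}
T&=t_{32}+(1+t_{32}G_3)\,\frac{t^0\,\Pi}{1-t^0\langle t_{32}\rangle G_3^2}\,(1+G_3t_{32}),\nonumber\\
t^0&=\frac{-2v}{1+2vG},\qquad\langle t_{32}\rangle=\frac v2\,\frac{1+2vG}{1-v^2G^2}.
\end{align}
The average $\langle t_{32}\rangle$ vanishes exactly at the $D_{s0}^*$ pole, so rescattering does not move that pole at all. Its position in the total energy $\sqrt s$ is set by the rule used for the two-body energies. The usual one~\cite{xie}, for a cluster of mass $M_X$, is
\begin{equation}
s_{3i}=m_3^2+m_i^2+\frac{M_X^2+m_i^2-m_j^2}{2M_X^2}\,(s-m_3^2-M_X^2).\label{map}
\end{equation}
It sends $D_{s0}^*$ to $\sqrt s=4317$ MeV, 9 MeV below the true threshold, without any three-body binding.

The same rule sends $\Lambda_c(2595)$ to 4399 MeV through $ND^*$ and to 4556 MeV through $ND$. The $1/2^+$ peaks of Ref.~\cite{source} are at $4404-4410$ and $4556-4560$ MeV. Likewise, the two $\Delta^*$ masses correspond to nearly the same two-body energy, 2557 and 2555 MeV. This suggests that these peaks are mainly images of two-body poles. We offer this as an interpretation, and the bounds do not depend on it.

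\section{Conclusions and acknowledgments}
We have bounded the spectra of the $KD\bar D^*$ and $ND\bar D^*$ systems in terms of two-body quantities. For the potentials considered and $\Lambda=700$ MeV, a $K^*$ with hidden charm is bound by at most 9 MeV with respect to $D_{s0}^*(2317)\bar D^*$. With lattice input and no isovector $D\bar D^*$ bound state, the limit is 3.5 MeV. Searches for such a molecule should therefore concentrate close to 4326 MeV. The lightest $N^*$ and the two $\Delta^*$ states of Ref.~\cite{source} also lie below what the corresponding $ND^{(*)}\bar D^{(*)}$ potentials can produce.

These statements are exact for the Hamiltonian (\ref{H}) under the stated assumptions, and they do not decide whether the physical $K^*$ is bound. We have left out relativistic corrections, energy dependent kernels, tensor forces, explicit channels such as $\eta D_s$, $\pi D_s$, $\pi\Sigma_c$ and $\Delta D^*$, and three-body forces. Several of these enter the two-body amplitudes of Ref.~\cite{source}, and they should matter more for the deeply bound nucleon system. A three-body force is required in an effective field theory of the related $D^*DK$ system~\cite{asokan}.

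The bounds do show how large such effects would have to be. For a normalizable eigenstate of $H+H'$, the real part of the energy is $\langle H\rangle+\mathrm{Re}\langle H'\rangle$. A purely absorptive $H'$ therefore cannot evade them. At $\Lambda=700$ MeV, a state at 4307 MeV needs $\mathrm{Re}\langle H'\rangle<-10$ MeV in case A and $\mathrm{Re}\langle H'\rangle<-15$ MeV in case B.

The choice of systems and of their two-body input is due to Refs.~\cite{source,ren,malabarba}. Equation~(\ref{recoil}) is a decomposition of the Hall-Post type~\cite{hallpost,bmrw}, and the proof of Eq.~(\ref{bloc}) uses the level-set comparison familiar from isoperimetric inequalities for eigenvalues.

\end{document}
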